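\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{d\!\log}
\newcommand{\colim}{\operatorname*{colim}}

\begin{document}
\title{On traces for the absolute de Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F35; Secondary 14F30, 19D55}
\keywords{de Rham-Witt complex, trace, syntomic, topological Hochschild homology}

\begin{abstract}
We construct trace maps on the big de Rham-Witt complex for all finite syntomic homomorphisms of commutative rings, and more generally for finite locally free algebras with unobstructed and smoothable fibres. The base ring is arbitrary and no prime is inverted. The traces commute with all the operators and with base change, they are transitive, and they lift the transfers in topological Hochschild homology. Over a smooth $\Z$-algebra we obtain a trace for every finite algebra.
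\end{abstract}
\maketitle

\section{Introduction}

A ring homomorphism $A\to B$ is \emph{finite syntomic} if it is finite locally free and its fibres are local complete intersections. For such a map the trace $B\to A$ extends to a map of de Rham complexes (see \cite{Ga}, \cite[\S 16]{Ku}, \cite{St}). The trace also extends to Witt vectors, by means of the characteristic polynomial. Forms and Witt vectors are both part of the big de Rham-Witt complex $\W_S\Omega^*_A$, which Hesselholt \cite{He4} has defined for every ring. The problem considered here is to extend the trace to this complex.

Earlier constructions work over a field. Gros \cite{Gr} defined push-forwards for smooth varieties over a perfect field (see also \cite{CR}). R\"ulling \cite{Ru} constructed the trace for finite extensions of fields of characteristic different from $2$, as a step in his computation of additive Chow groups. Krishna and Park \cite{KP} used algebraic cycles to obtain it for finite extensions of regular algebras over a field. For complete intersection morphisms in characteristic $p$, Berthelot, Esnault, and R\"ulling \cite{BER} constructed a trace on Witt vector cohomology.

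We solve the problem for all rings, including singular rings and rings of mixed characteristic. The difficulty in mixed characteristic is torsion: already $\W_S\Omega^1_\Z$ is in general a non-zero finite group, so a trace cannot be defined through ghost components. Our construction applies to a class of algebras larger than the syntomic ones.

\begin{defn}
A finite algebra $B$ over an algebraically closed field $k$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(i)] It is unobstructed: for every surjection $A'\to A$ of Artin local rings with residue field $k$, not necessarily $k$-algebras, every flat deformation of $B$ over $A$ lifts to $A'$.
\item[(ii)] It is smoothable: it is a fibre of a finite locally free algebra over an integral $k$-scheme whose generic fibre is \'etale.
\end{itemize}
A finite locally free algebra over a ring is admissible if its geometric fibres are.
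\end{defn}

Finite syntomic algebras are admissible, and in particular so are all finite extensions of regular domains. Finite locally free algebras with fibres of embedding dimension at most two are admissible as well (Lemma \ref{examples}).

For a $\Z_{(p)}$-algebra $A$ we write $W_n\Omega^*_A$ for the $p$-typical complex, and
\[\lambda:W_n\Omega^q_A\longrightarrow \TR^n_q(A)=\pi_q\big(\operatorname{THH}(A)^{C_{p^{n-1}}}\big)\]
for the canonical map. The transfer in $\TR$ is denoted by $\tr$.

\begin{thm}\label{main}
There is a unique way to assign to every admissible algebra $A\to B$ and every finite truncation set $S$ additive maps
\[\Tr_{B/A}:\W_S\Omega^q_B\longrightarrow\W_S\Omega^q_A,\qquad q\geq 0,\]
that commute with arbitrary base change $A\to A'$ and are given by the sum when $B=A^r$. They have the following properties.
\begin{itemize}
\item[(i)] They are $\W_S\Omega^*_A$-linear and commute with restriction, $F_m$, $V_m$, and $d$.
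\item[(ii)] If Witt vectors are identified with power series by $[a]\mapsto 1-at$, then $\Tr_{B/A}[b]$ is $\det(1-bt)$. If $b$ is a unit, then $\Tr_{B/A}\dlog[b]=\dlog[N_{B/A}b]$.
\item[(iii)] If $A\to B$, $B\to B'$, and $A\to B'$ are admissible, then $\Tr_{B'/A}=\Tr_{B/A}\Tr_{B'/B}$.
\item[(iv)] If $A$ is a $\Z_{(p)}$-algebra, then $\lambda\Tr_{B/A}=\tr_{B/A}\lambda$.
\end{itemize}
\end{thm}

Infinite truncation sets are obtained by passing to the limit, and schemes by gluing. Over a smooth base no condition on the algebra is needed, not even flatness.

\begin{thm}\label{smoothbase}
Let $C$ be a smooth $\Z$-algebra and $B$ any finite $C$-algebra. There is a unique family of maps $\Tr_{B/C}:\W_S\Omega^q_B\to\W_S\Omega^q_C$ that has property (i) and, after localization at each prime $p$, property (iv).
\end{thm}

We make no assertion about non-admissible algebras over other bases.

Section 2 collects the facts we use about the de Rham-Witt complex, about $\TR$, and about finite algebras. In Section 3 we prove the two theorems. The main step is a purity result: on a smooth $\Z_{(p)}$-algebra, a de Rham-Witt form is regular as soon as its image in $\TR$ is regular. Its proof uses the structure of the complex for $\Z_{(p)}$ and for polynomial rings, due to Hesselholt and Madsen \cite{HM2} for $p$ odd and to Costeanu \cite{Co} for $p=2$. In Section 4 we compute the trace for algebras with one generator and compare it with R\"ulling's. An appendix contains the proof of a standard decomposition.

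Three ideas are borrowed. Obtaining traces of ordinary forms from Hochschild homology goes back to Lipman and H\"ubl \cite{Hu}. The reduction to a universal family over a smooth base is the method of \cite{St}. The colimit argument in Lemma \ref{colimit} is that of Mathew in \cite[Appendix A]{EHKSY}.

Throughout, rings are commutative with unit, truncation sets are finite, and $A_{(p)}=A\otimes\Z_{(p)}$.

\section{Generalities: the de Rham-Witt complex, $\TR$, and finite algebras}

\subsection{The de Rham-Witt complex}
Our reference is \cite{He4}. A truncation set is a set of positive integers closed under taking divisors, and $S/m=\{k\mid mk\in S\}$. A Witt complex over $A$ is a system of graded-commutative rings $E_S^*$ with restriction maps, ring maps $\W_S(A)\to E^0_S$, a derivation $d$, and operators $F_m:E_S^*\to E^*_{S/m}$ and $V_m:E^*_{S/m}\to E^*_S$. These are subject to the identities of \cite[\S 4]{He4}. With $\iota=\dlog[-1]$, an element killed by $2$, one has in particular
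\begin{gather*}
xV_m(y)=V_m(F_m(x)y),\qquad F_mV_m=m,\qquad V_md=mdV_m,\\
dd=\iota d,\qquad F_mdV_m=d+(m-1)\iota,\qquad F_md[a]=[a]^{m-1}d[a].
\end{gather*}
The initial Witt complex is $\W_S\Omega^*_A$. We use the following facts.

\begin{itemize}
\item[(W1)] $\W_S\Omega^0_A=\W_S(A)$, and the ring $\W_S\Omega^*_A$ is generated by $\W_S(A)$ and $d\W_S(A)$ \cite{He4}.
\item[(W2)] If $A\to A'$ is \'etale, or \'etale and faithfully flat, then so is $\W_S(A)\to\W_S(A')$. The functor $\W_S$ preserves push-outs along \'etale maps, and $\W_S(A_f)=\W_S(A)[1/[f]]$ \cite{Bo}. For \'etale maps one has $\W_S\Omega^q_{A'}=\W_S(A')\otimes_{\W_S(A)}\W_S\Omega^q_A$ \cite{He4}. Hence $\W_S\Omega^q$ is an \'etale sheaf. Also $(\W_S\Omega^q_A)_{(p)}=\W_S\Omega^q_{A_{(p)}}$.
\item[(W3)] For a $\Z_{(p)}$-algebra $A$ and the sets $P_n=\{1,p,\dots,p^{n-1}\}$, the groups $W_n\Omega^*_A=\W_{P_n}\Omega^*_A$ form the initial $p$-typical Witt complex of \cite{HM2} and \cite{Co} (see \cite[\S 4]{He4}). We write $F=F_p$ and $V=V_p$.
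\item[(W4)] For a $\Z_{(p)}$-algebra $A$, every element of $W_n\Omega^*_{A[x]}$ is a sum of elements
\[a[x]^j,\qquad a[x]^{j-1}d[x],\qquad V^s(a[x]^j),\qquad dV^s(a[x]^j),\]
with $a$ in $W_\bullet\Omega^*_A$, where $0<s<n$ and $p\nmid j$ in the last two types (\cite{HM2} for $p$ odd, \cite[\S 4.2]{Co} for $p=2$).
\end{itemize}

The next lemma is essentially in \cite{HM1}. Since the definition at the prime $2$ was modified afterwards, we prove it in the appendix.

\begin{lemma}\label{decomposition}
Let $A$ be a $\Z_{(p)}$-algebra. For $k\in S$ prime to $p$ let $n_k$ be the number of powers of $p$ in $S/k$. The maps $F_k$ followed by restriction define an isomorphism
\[\W_S\Omega^q_A\longrightarrow\prod_{k\in S,\ p\nmid k}W_{n_k}\Omega^q_A.\]
\end{lemma}

A small category is sifted if colimits of sets indexed by it commute with finite products. A non-empty category with binary coproducts is sifted.

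\begin{lemma}\label{sifted}
The functor $A\mapsto\W_S\Omega^q_A$ commutes with sifted colimits.
\end{lemma}

\begin{proof}
Let $A=\colim A_i$ be a sifted colimit. As a set $\W_S(A)$ is $A^S$, so $\W_S(A)=\colim\W_S(A_i)$. Witt complexes are defined by finitary operations and identities, so $\colim\W_S\Omega^*_{A_i}$ is a Witt complex over $A$. Any Witt complex over $A$ receives a unique map from each $\W_S\Omega^*_{A_i}$, and these maps are compatible. Therefore the colimit is initial.
\end{proof}

If $A\to B$ is finite \'etale, then \'etale locally $B\cong A^r$. The sum $(\W_S\Omega^q_A)^r\to\W_S\Omega^q_A$ is invariant under permutations, so by (W2) it descends to a map $\W_S\Omega^q_B\to\W_S\Omega^q_A$. We call this the \emph{\'etale trace}. It commutes with base change and has properties (i)--(iii) of Theorem \ref{main}, since all of these can be checked on split algebras.

\subsection{The groups $\TR$}
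In this subsection $p$ is any prime and all rings are $\Z_{(p)}$-algebras.

\begin{itemize}
\item[(T1)] The groups $\TR^n_q(A)$ form a $p$-typical Witt complex, and $\lambda$ is bijective for $q=0$ (\cite{He1}, \cite{HM2}, \cite{Co}). For $A=\Z_{(p)}$ the map $\lambda$ is injective in all degrees. Indeed, its source vanishes for $q\geq2$ and equals $\bigoplus_{0<s<n}\Z/p^s\cdot dV^s(1)$ for $q=1$ (\cite[Example 1.2.4]{HM2}, \cite[\S 4.1]{Co}). The group $\TR^n_1(\Z_{(p)})$ has the same description (\cite{He2} for $p$ odd, \cite{He3} for $p=2$).
\item[(T2)] Every element of $\TR^n_q(A[x^{\pm1}])$ is uniquely a finite sum
\begin{equation}\label{expansion}
\sum_{j\in\Z}\big(a_{0,j}[x]^j+b_{0,j}[x]^j\dlog[x]\big)
+\sum_{\substack{0<s<n\\ p\nmid j}}\big(V^s(a_{s,j}[x]^j)+dV^s(b_{s,j}[x]^j)\big)
\end{equation}
with $a_{s,j}\in\TR^{n-s}_q(A)$ and $b_{s,j}\in\TR^{n-s}_{q-1}(A)$. This is the fundamental theorem of \cite{He3}.
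\item[(T3)] If $A\to A'$ is \'etale, then $\TR^n_q(A')=W_n(A')\otimes_{W_n(A)}\TR^n_q(A)$. The case $n=1$ is in \cite{GH}. The general case follows from it by the fundamental cofibre sequence and the \'etaleness of $W_n(A)\to W_n(A')$ (see \cite{He1}, \cite{DM}).
\item[(T4)] An exact functor between categories of perfect complexes induces a map on $\TR^n_q$. This map depends only on the equivalence class of the functor, is compatible with composition, and is additive for cofibre sequences of functors \cite{BM}.
\end{itemize}

Let $B$ be an $A$-algebra and $M$ a $B$-module that is perfect over $A$. By (T4), the functor $-\otimes^L_BM$ gives a map $\tr_M:\TR^n_q(B)\to\TR^n_q(A)$, additive for short exact sequences of such modules. For $M=B$ this is the transfer $\tr_{B/A}$. It commutes with base change along $A\to A'$ if $B$ or $A'$ is flat over $A$, and it is the sum if $B=A^r$. By (T3) and faithful flatness, the \'etale trace therefore has property (iv) too.

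\subsection{Finite algebras}
Let $\mathfrak B_r$ be the affine scheme, of finite type over $\Z$, of algebra structures on the free module of rank $r$ \cite{Po}. The stack of finite locally free algebras is $\mathcal M=\coprod_r[\mathfrak B_r/GL_r]$. Its diagonal is affine.

\begin{lemma}\label{open}
The admissible algebras form an open substack $\mathcal U\subset\mathcal M$. It is smooth over $\Z$, and the \'etale algebras are dense in each fibre of $\mathcal U\to\Spec\Z$.
\end{lemma}

\begin{proof}
By the infinitesimal criterion, the unobstructed algebras form the open subscheme of $\mathfrak B_r$ on which it is smooth over $\Z$. Let $Y$ be a connected component of this subscheme. It is integral and its fibres over $\Spec\Z$ are regular. Hence the non-smoothable points of $Y$ form the union of those components of fibres on which the discriminant vanishes identically.

If the discriminant is zero on $Y$, this union is $Y$. Otherwise it consists of some of the finitely many components of the discriminant divisor. In both cases it is closed, and its complement has the stated properties.
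\end{proof}

\begin{lemma}\label{examples}
A finite algebra over an algebraically closed field $k$ is admissible if each of its local factors is a complete intersection or has embedding dimension at most two.
\end{lemma}

\begin{proof}
Idempotents lift to infinitesimal deformations, and a product of smoothable algebras is smoothable. So we may assume that the algebra is local.

A deformation of a complete intersection $k[[x_1,\dots,x_e]]/(f_1,\dots,f_e)$ is given by $e$ equations, and is lifted by lifting them. To smooth the algebra, consider the equations $f_i+a_i+\sum_jb_{ij}x_j$ over $k[[a_i,b_{ij}]]$. They define a finite flat algebra isomorphic to the domain $k[[b_{ij},x_j]]$. The Jacobian $\det(\partial_jf_i+b_{ij})$ is non-zero in this domain, so the generic fibre is \'etale.

In embedding dimension at most two, the algebra and its infinitesimal deformations are points of the Hilbert scheme of $\mathbb A^2_\Z$. This scheme is smooth over $\Z$ with geometrically irreducible fibres \cite{Fo}, which gives both conditions.
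\end{proof}

\section{The trace}

An element $f$ of a smooth algebra $C$ over $\Z$ or $\Z_{(p)}$ is called \emph{generic} if $\Spec C_f$ is dense in every fibre of $\Spec C$. A finite locally free $C$-algebra is called \emph{generically \'etale} if its \'etale locus is dense in every fibre. For a free algebra this means that the discriminant is generic.

\subsection{A purity result}
Let $Q^n_q(A)$ denote the cokernel of $\lambda:W_n\Omega^q_A\to\TR^n_q(A)$. It is a $W_n(A)$-module. We first study it for a torus. Put
\[L_m=\Z_{(p)}[x_1^{\pm1},\dots,x_m^{\pm1}],\qquad
\Lambda_m=\Z_{(p)}[X_1^{\pm1},\dots,X_m^{\pm1}],\qquad
\Sigma_m=\Lambda_m\setminus p\Lambda_m,\]
and regard $W_n(L_m)$ as a $\Lambda_m$-algebra by $X_i\mapsto[x_i]$.

\begin{lemma}\label{torus}
The map $\lambda$ is injective for the ring $L_m$. Every element of $\Sigma_m$ acts injectively on $\TR^n_q(L_m)$ and on $Q^n_q(L_m)$.
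\end{lemma}

\begin{proof}
We use induction on $m$, for all $n$ and $q$ at once. For $m=0$ the first assertion is (T1), and $\Sigma_0$ consists of units. Assume the lemma for $A=L_m$ and write $L_{m+1}=A[x^{\pm1}]$.

Assign the weight $j/p^s$ to the terms with indices $(s,j)$ in \eqref{expansion}. Let $s>0$, $p\nmid j$, $e=\pm1$, and $j'=j+ep^s$. Then
\begin{align*}
[x]^e\,V^s(a[x]^j)&=V^s(a[x]^{j'}),\\
[x]^e\,dV^s(b[x]^j)&=dV^s(b[x]^{j'})-eV^s\big([x]^{j'}\dlog[x]\cdot b\big)\\
&=\frac{j}{j'}\,dV^s(b[x]^{j'})+\frac{e}{j'}\,V^s(db\cdot[x]^{j'}).
\end{align*}
Here we used the Leibniz rule, $F\dlog[x]=\dlog[x]$, and $V^sd=p^sdV^s$. So multiplication by $[x]^e$ adds $e$ to the weight. This is also clear for $s=0$.

The same formulas hold in $W_n\Omega^*_{A[x^{\pm1}]}=W_n\Omega^*_{A[x]}[1/[x]]$. Together with (W4) they show that every element of this ring has an expansion \eqref{expansion} with coefficients in $W_\bullet\Omega^*_A$. The uniqueness in (T2) and the induction hypothesis now show that $\lambda$ is injective for $A[x^{\pm1}]$. Its image consists of the sums all of whose coefficients lie in the image of $\lambda$.

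Let $M$ be either $\TR$ or $Q$. We conclude that $M^n_q(A[x^{\pm1}])$ is the direct sum of its weight pieces $M_w$. If $w$ has denominator $p^s$, then as a group
\[M_w=M^{n-s}_q(A)\oplus M^{n-s}_{q-1}(A).\]
For $c\in W_n(A)$ we have
\begin{align*}
c\,V^s(a[x]^j)&=V^s\big(F^s(c)a[x]^j\big),\\
c\,dV^s(b[x]^j)&=dV^s\big(F^s(c)b[x]^j\big)-V^s\big(F^s(dc)b[x]^j\big).
\end{align*}
Thus $M_w$ is a $W_n(A)$-module, and it is an extension of $M^{n-s}_{q-1}(A)$ by $M^{n-s}_q(A)$, on both of which $W_n(A)$ acts through $F^s$. On $\Lambda_m$ the map $F^s$ is $X_i\mapsto X_i^{p^s}$, which preserves $\Sigma_m$. By induction $\Sigma_m$ acts injectively on $M_w$, and hence on $N=\bigoplus_{0\leq w<1}M_w$.

Since the unit $[x]$ shifts the weights by one, there is an isomorphism of $\Lambda_{m+1}$-modules
\[M^n_q(A[x^{\pm1}])\cong N[X^{\pm1}],\qquad X=X_{m+1}.\]
This module embeds in $(\Sigma_m^{-1}N)\otimes_OO[X^{\pm1}]$, where $O=\Sigma_m^{-1}\Lambda_m$ is a discrete valuation ring with uniformizer $p$. An element $h\in\Sigma_{m+1}$ is a non-zero-divisor in $O[X^{\pm1}]$ and remains one modulo $p$. So $O[X^{\pm1}]/(h)$ is flat over $O$, and multiplication by $h$ stays injective after tensoring with any $O$-module. This completes the induction.
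\end{proof}

\begin{thm}\label{purity}
Let $C$ be a smooth $\Z_{(p)}$-algebra and $f\in C$ generic. The maps in the square
\[\begin{array}{ccc}
W_n\Omega^q_C&\longrightarrow&\TR^n_q(C)\\
\downarrow&&\downarrow\\
W_n\Omega^q_{C_f}&\longrightarrow&\TR^n_q(C_f)
\end{array}\]
are injective, and the square is cartesian.
\end{thm}

\begin{proof}
By (W2) and (T3) the second row is obtained from the first by inverting $[f]$. We must therefore show that $\lambda$ is injective for $C$, and that $[f]$ acts injectively on $\TR^n_q(C)$ and $Q^n_q(C)$. These assertions can be checked on an \'etale cover, so we may assume that $C$ is \'etale over $L_m$.

The ring $W_n(C)$ is flat over $W_n(L_m)$. By (W2), (T3), and Lemma \ref{torus}, the map $\lambda$ is injective for $C$, and $\Sigma_m$ acts injectively on $\TR^n_q(C)$ and $Q^n_q(C)$. It remains to see that $[f]$ is a unit in $\Sigma_m^{-1}W_n(C)$.

Let $\mathfrak p$ be a prime of $W_n(C)$ that does not meet $\Sigma_m$. The ghost map $W_n(C)\to C^n$ is injective and integral. Hence $\mathfrak p=w_i^{-1}(\mathfrak q)$ for some ghost component $w_i$ and some prime $\mathfrak q$ of $C$. The composite
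\[\Lambda_m\longrightarrow W_n(C)\xrightarrow{\ w_i\ }C,\qquad X_j\longmapsto x_j^{p^i},\]
is quasi-finite. The preimage of $\mathfrak q$ is contained in $p\Lambda_m$, so it is $(0)$ or $(p)$. It follows that $\mathfrak q$ is a generic point of a fibre of $\Spec C$, and so $f\notin\mathfrak q$. Since $w_i[f]=f^{p^i}$, we get $[f]\notin\mathfrak p$.
\end{proof}

\begin{cor}\label{regular}
Let $C$ be a smooth $\Z$-algebra and $f\in C$ generic. Then $\W_S\Omega^q_C\to\W_S\Omega^q_{C_f}$ is injective. An element $\omega$ of the target lies in the image provided that, for every prime $p$, the map $\lambda$ sends each $p$-typical component of $\omega$ into the image of $\TR^{n_k}_q(C_{(p)})$.
\end{cor}

\begin{proof}
Vanishing of an element of an abelian group, and membership in a subgroup, can be tested after localization at each prime. Now apply (W2), Lemma \ref{decomposition}, and Theorem \ref{purity}.
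\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}\label{generic}
Let $C$ be a smooth $\Z$-algebra and $C'$ a generically \'etale $C$-algebra. The \'etale trace extends uniquely to a map $\W_S\Omega^q_{C'}\to\W_S\Omega^q_C$. These maps commute with base change between pairs of this kind. They have properties (i) and (ii) of Theorem \ref{main}, and property (iv) after localization at any prime.
\end{prop}

\begin{proof}
By the sheaf property we may assume that $C'$ is free. Let $f$ be its discriminant and let $\omega\in\W_S\Omega^q_{C'}$. The \'etale trace of $\omega$ is an element $\theta\in\W_S\Omega^q_{C_f}$.

The \'etale trace commutes with $F_k$ and restriction. So each $p$-typical component $\theta_k$ of $\theta$ is the \'etale trace of the corresponding component $\omega_k$. Hence $\lambda\theta_k$ is the image of $\tr(\lambda\omega_k)\in\TR^{n_k}_q(C_{(p)})$. By Corollary \ref{regular}, $\theta$ comes from a unique element of $\W_S\Omega^q_C$.

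All the asserted identities hold after the discriminant is inverted. They follow from the injectivity statements in Theorem \ref{purity} and Corollary \ref{regular}.
\end{proof}

An admissible algebra $C\to C'$ is called \emph{versal} if the classifying map $\Spec C\to\mathcal U$ is smooth. By Lemma \ref{open}, $C$ is then smooth over $\Z$ and $C'$ is generically \'etale.

Fix an admissible algebra $A\to B$. Let $\mathcal I$ be the category of versal algebras $C\to C'$ equipped with a ring map $C\to A$ and an isomorphism $A\otimes_CC'\cong B$. A morphism is a ring map $C_1\to C_2$ over $A$ together with a compatible isomorphism $C_2\otimes_{C_1}C_1'\cong C_2'$.

\begin{lemma}\label{colimit}
The category $\mathcal I$ is sifted, $\colim_{\mathcal I}C=A$, and $\colim_{\mathcal I}C'=B$.
\end{lemma}

\begin{proof}
We first construct an object. Write the module $B$ as the image of an idempotent $N\times N$ matrix. Let $\Spec H$ be the affine scheme of finite type over $\Z$ that parametrizes idempotent $N\times N$ matrices together with an algebra structure on the image. The map $\Spec H\to\mathcal M$ is smooth, because its fibre over an algebra $E$ is the scheme of surjections $\mathcal O^N\to E$ of modules with a chosen splitting.

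Let $h_1,\dots,h_l\in H$ define the complement of the admissible locus. Their images under $H\to A$ generate the unit ideal. Hence $H\to A$ factors through
\[C_0=H[y_1,\dots,y_l]/(y_1h_1+\dots+y_lh_l-1).\]
This ring is smooth over $H$ and its spectrum maps to the admissible locus. So it defines an object $(C_0,C_0')$ of $\mathcal I$.

The diagonal of $\mathcal U$ is affine. For two objects, the scheme $\Spec C_1\times_{\mathcal U}\Spec C_2$ is therefore affine and smooth over $\mathcal U$, and it represents their coproduct. Thus $\mathcal I$ is sifted.

The map $\colim C\to A$ is surjective, since we may replace $C$ by $C[y]$ and send $y$ to any element of $A$. Suppose that $c\in C$ maps to zero in $A$. Map $C[y]$ to $A$ by $y\mapsto0$. Then $y\mapsto c$ and $y\mapsto 0$ define two morphisms $C[y]\to C$ in $\mathcal I$, so $c$ is zero in the colimit. Hence $\colim C=A$.

Finally, the forgetful functor from objects under $(C_0,C_0')$ to $\mathcal I$ has a left adjoint, so it is cofinal. For such objects $C'=C\otimes_{C_0}C_0'$. Therefore $\colim C'=A\otimes_{C_0}C_0'=B$.
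\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{sifted} and \ref{colimit},
\[\W_S\Omega^q_B=\colim_{\mathcal I}\W_S\Omega^q_{C'},\qquad
\W_S\Omega^q_A=\colim_{\mathcal I}\W_S\Omega^q_C.\]
Define $\Tr_{B/A}$ as the colimit of the maps of Proposition \ref{generic}. A ring map $A\to A'$ sends $\mathcal I$ to the corresponding category for $A'\otimes_AB$, so these traces commute with base change.

For a versal algebra the definition agrees with Proposition \ref{generic}, because $\mathcal I$ then has a final object. The algebra $\Z\to\Z^r$ is versal, as the \'etale algebras of rank $r$ form the open substack $BS_r$. By base change, the trace of $A\to A^r$ is the sum.

Conversely, consider any system of maps that commutes with base change and is the sum on split algebras. By \'etale descent it is the \'etale trace on \'etale algebras. By Corollary \ref{regular} it is then determined on versal algebras, and by the colimit formula on all admissible algebras. This proves uniqueness.

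Any finite collection of elements of $B$, and of forms over $A$ and $B$, comes from a single object of $\mathcal I$. A unit of $B$ comes from a unit of $C'$, after inverting the norm of a preimage. So (i), (ii), and (iv) follow from Proposition \ref{generic} by base change.

It remains to prove (iii). Let $\omega\in\W_S\Omega^q_{B'}$. Choose a versal algebra $D\to D'$ mapping to $B\to B'$ such that $\omega$ comes from $D'$. Choose also a versal algebra $C\to C'$ mapping to $A\to B$. The Weil restriction of $\Spec(C'\otimes_\Z D)$ from $C'$ to $C$ is affine and smooth over $C$, and the map $D\to B$ is an $A$-valued point of it. Replace $C$ by its coordinate ring. Then $D\to B$ factors through $C'$. Put $C''=C'\otimes_DD'$. The tower $A\to B\to B'$ is a base change of $C\to C'\to C''$, and $\omega$ comes from $C''$.

Over the \'etale locus of the original algebra, the Weil restriction is \'etale locally the product of the base with a power of $\Spec D$. Since $D'$ is generically \'etale over $D$, both steps of the tower are \'etale over a fibrewise dense open subset of $\Spec C$.

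The identity to be proved is Zariski local on $A$. By Lemma \ref{open} we may therefore localize so that $C\to C''$ is admissible and $C'$, $C''$ are free over $C$. The identity for $C\to C'\to C''$ now follows from the transitivity of the \'etale trace and Corollary \ref{regular}. Base change gives it for $\omega$.
\end{proof}

\subsection{Arbitrary finite algebras over a smooth base}

\begin{lemma}\label{length}
Let $D$ be a principal ideal domain and a $\Z_{(p)}$-algebra, and let $B$ be a finite $D$-algebra. If $M$ is a finite $B$-module that is torsion over $D$, then $\tr_M\circ\lambda=0$.
\end{lemma}

\begin{proof}
By additivity we may assume that $M$ is a residue field $k'$ of $B$, finite over $k=D/(\pi)$ with $\pi\neq0$. Then $\tr_M$ is the pull-back to $k'$, followed by $\tr_{k'/k}$ and $\tr_{k/D}$. The extension $k\to k'$ is syntomic, so $\tr_{k'/k}$ preserves the image of $\lambda$ by Theorem \ref{main}(iv). By (W1) every form over $k$ lifts to $D$. It therefore suffices to show that the composite $\TR^n_q(D)\to\TR^n_q(k)\to\TR^n_q(D)$ is zero. This composite is induced by the $D$-module $k$, and it vanishes by additivity for the sequence $0\to D\to D\to k\to0$.
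\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothbase}]
By Lemma \ref{decomposition} and Theorem \ref{purity}, an element of $\W_S\Omega^q_C$ is determined by the images under $\lambda$ of its $p$-typical components, for all $p$. This proves uniqueness. It also shows that maps constructed Zariski locally will glue. We may thus assume that $C$ is a domain, \'etale over $\Z[x_1,\dots,x_m]$.

Let $D$ be the localization of $C$ at the primitive polynomials. These are generic elements of $C$, and $D$ is an excellent Dedekind domain. Let $\mathfrak p$ run through the primes of $B_D=D\otimes_CB$ lying over $(0)$. Let $e_{\mathfrak p}$ be the length of $(B_D)_{\mathfrak p}$, and let $O_{\mathfrak p}$ be the normalization of $B_D/\mathfrak p$. The ring $O_{\mathfrak p}$ is regular, and finite and flat over $D$, so it is syntomic over $D$. For $\omega\in\W_S\Omega^q_B$ put
\[T(\omega)=\sum_{\mathfrak p}e_{\mathfrak p}\Tr_{O_{\mathfrak p}/D}(\omega)\in\W_S\Omega^q_D.\]
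The map $T$ has property (i).

The module $B_D$ has a finite filtration with quotients of the form $B_D/\mathfrak q$, with $\mathfrak q$ prime. Each $\mathfrak p$ occurs $e_{\mathfrak p}$ times, and the other quotients are torsion over $D$. The cokernel of $B_D/\mathfrak p\to O_{\mathfrak p}$ is also torsion over $D$. Localize at a prime $p$; the ring $D_{(p)}$ is a semilocal Dedekind domain, hence a principal ideal domain. Additivity, Lemma \ref{length}, and Theorem \ref{main}(iv) give
\[\lambda T(\omega)=\tr_{B_D/D}(\lambda\omega)\]
for $p$-typical $\omega$.

Since $C$ is regular, $B$ is perfect over $C$. So the right hand side is the image of $\tr_{B/C}(\lambda\omega)\in\TR^n_q(C_{(p)})$. The ring $D$ is a filtered colimit of rings $C_f$ with $f$ generic, and both theories commute with this colimit. Corollary \ref{regular} now shows that $T(\omega)$ lies in the subgroup $\W_S\Omega^q_C$. We define $\Tr_{B/C}=T$. Property (iv) follows from the displayed identity and Theorem \ref{purity}.
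\end{proof}

\section{Computations}

\subsection{Algebras with one generator}
Let $B=A[x]/(g)$ with $g$ monic. Let $\chi$ be the big Witt vector of $A$ corresponding to $\det(1-xt)=t^{\deg g}g(1/t)$.

\begin{prop}\label{monogenic}
For forms $a$ over $A$ and $j\geq1$ one has
\[\Tr_{B/A}(a[x]^j)=a\,F_j\chi,\qquad\Tr_{B/A}(a[x]^{j-1}d[x])=a\,F_jd\chi.\]
Moreover, $\Tr_{B/A}$ is the only family of maps $\W_S\Omega^*_B\to\W_S\Omega^*_A$ that has property (i) and equals the trace of Witt vectors in degree zero.
\end{prop}

\begin{proof}
We have $[x]^j=F_j[x]$, $[x]^{j-1}d[x]=F_jd[x]$, and $\Tr_{B/A}[x]=\chi$. The two formulas therefore hold for any family as in the statement. To compare two such families we may localize at a prime and, by Lemma \ref{decomposition}, restrict to the $p$-typical complex. The map $W_n\Omega^*_{A[x]}\to W_n\Omega^*_B$ is surjective by (W1). The two families agree on the first two types of generators in (W4). They commute with $V$ and $d$, so they agree on the other two.
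\end{proof}

\begin{cor}
For a finite extension of fields of characteristic different from $2$, the trace of Theorem \ref{main} equals the trace of \cite{Ru}.
\end{cor}

\begin{proof}
R\"ulling's trace has property (i), is the trace of Witt vectors in degree zero, and is transitive \cite[\S 2]{Ru}. Write the extension as a tower of simple extensions and apply Proposition \ref{monogenic}.
\end{proof}

\subsection{Extracting a root}
Let $B=A[x]/(x^m-a)$. Then $\chi$ corresponds to $1-at^m$, that is, $\chi=V_m[a]$. Proposition \ref{monogenic} gives
\[\Tr_{B/A}(d[x])=dV_m[a],\qquad
\Tr_{B/A}([x]^{m-1}d[x])=F_mdV_m[a]=d[a]+(m-1)\iota[a].\]
If $a$ is a unit, we divide the second formula by $[a]=[x]^m$ and obtain
\[\Tr_{B/A}\dlog[x]=\dlog[a]+(m-1)\iota.\]

\textbf{Remark:} This agrees with Theorem \ref{main}(ii), because $N_{B/A}(x)=(-1)^{m-1}a$. So the correction term in the relation $F_mdV_m=d+(m-1)\iota$ of \cite{Co} and \cite{He4} is the sign in the norm of an $m$-th root.

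\section{Appendix: The $p$-typical decomposition}

We prove Lemma \ref{decomposition}. In degree zero it is the usual decomposition of the big Witt vectors of a $\Z_{(p)}$-algebra \cite[\S 1]{He4}. Let $\epsilon_k\in\W_S(\Z_{(p)})$ be the corresponding idempotents. The ghost components of $\epsilon_k$ are $1$ at the indices $kp^i$ and $0$ elsewhere. Hence
\[\epsilon_k=\tfrac1kV_k(\epsilon_1),\qquad F_k(\epsilon_k)=\epsilon_1,\qquad F_p(\epsilon_1)=\epsilon_1.\]
Being idempotent, the $\epsilon_k$ are killed by $d$. By Frobenius reciprocity, $F_k$ and $\frac1kV_k$ are inverse bijections between $\epsilon_k\W_S\Omega^q_A$ and $\epsilon_1\W_{S/k}\Omega^q_A$. It is therefore enough to show that the restriction $\epsilon_1\W_S\Omega^q_A\to W_n\Omega^q_A$ is bijective, where $P_n$ is the set of powers of $p$ in $S$.

Let $U$ be the set of elements of $S$ prime to $p$. Then $P_n\subset S\subset UP_n$. Restriction maps are surjective by (W1), so we may assume that $S=UP_n$.

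As $n$ varies, the rings $\epsilon_1\W_{UP_n}\Omega^*_A$ are stable under $F_p$, $V_p$, and $d$. They form a $p$-typical Witt complex with $W_n(A)$ in degree zero. By (W3) this complex receives a map from $W_\bullet\Omega^*_A$, which is surjective by (W1). The composite of this map with the restriction is an endomorphism of the initial object, so it is the identity. Hence the restriction is bijective.

\end{document}
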